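# A short proof of Gysin invariance for the index of leafwise transversally elliptic operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldare and Benameur constructed an index for leafwise $G$-transversally elliptic operators on foliations. They proved that it commutes with Gysin maps and that it can be computed on a maximal torus. We give a short proof of both theorems in full generality, including the construction of the index. The proof rests on a straight-line homotopy between two bounded operators. It needs no unbounded Kasparov modules, no regularity theorem and no free-action axiom.

## 1. Introduction

Let $G$ be a compact Lie group. We keep the standing assumptions of [BB]. A *$G$-foliation* is a foliated manifold $Z$ with Hausdorff holonomy groupoid $\mathcal G$ and a leaf-preserving *holonomy action* of $G$. This means that there are arrows $\theta^g(z)\in\mathcal G$ from $z$ to $gz$, smooth in $(g,z)$, whose holonomy is the map induced by $g$ on transversals. These arrows are unique, and they always exist if $G$ is connected.

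Write $B_Z$ for the reduced $C^*$-algebra of the foliation. Let $F=F^Z$ be the leafwise cotangent bundle, identified with the leafwise tangent bundle by an invariant metric. Let $F_G\subset F$ be the set of covectors that annihilate the $G$-orbits. The index, constructed in Section 3, is a homomorphism
$$\operatorname{Ind}_Z=\operatorname{Ind}^G_Z:K^j_G(F_G^Z)\longrightarrow KK^j(C^*G,B_Z),\qquad j\in\mathbb Z/2 .$$
We prove the two main theorems of [BB].

**Theorem A (Gysin invariance).** *Let $\iota:M\to M'$ be an equivariant embedding of $G$-foliations. Assume that $M$ is closed, is transverse to the foliation of $M'$, and carries the pulled-back foliation. The manifold $M'$ need not be compact. Then for $j\in\mathbb Z/2$ and $a\in K^j_G(F^M_G)$,*
$$\operatorname{Ind}_{M'}(\iota_!a)=\operatorname{Ind}_M(a)\otimes_{B_M}\epsilon_\iota .$$

**Theorem B (reduction to a torus).** *Let $G$ be connected with maximal torus $T$, and let $M$ be a closed $G$-foliation. Then for $j\in\mathbb Z/2$ and $a\in K^j_G(F^M_G)$,*
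$$\operatorname{Ind}^G_M(a)=[i]\otimes_{C^*T}\operatorname{Ind}^T_M(r^G_Ta).$$

The Gysin map $\iota_!$ and the Morita extension class $\epsilon_\iota$ are recalled in Section 6. The induction class $[i]$ and the map $r^G_T$ are recalled in Section 7.

### Previous work

Both theorems are due to Atiyah [At] for a foliation with one leaf. Baldare [Ba] developed the theory for fibrations, and Kasparov [K2, K3] gave a $KK$-theoretic treatment of transversally elliptic operators. For trivial $G$, Theorem A belongs to the theory of Connes and Skandalis [CS]. Recent treatments of that elliptic theory are in [AAS] and [CK]. The elliptic case does not cover Theorem A, since $K_G(F)\to K_G(F_G)$ need not be onto.

The only proof of the general statements that I know is that of [BB]. It first establishes three axioms: free actions (§3.1 there), excision (§3.2 and Appendix B) and multiplicativity (§3.3). The first and third use operators of order one. They therefore rest on unbounded Kasparov modules and the regularity results of Appendix A, and the third also uses an unbounded Kasparov product. Theorem A is then obtained by applying the axioms to the group $G\times O(n)$ on the normal frame bundle and on its product with $\mathbb R^n$.

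### What is new

The statements are those of [BB]. The contribution is a simpler proof.

1. The free-action and multiplicativity axioms are replaced by one direct computation for a fibre bundle (Proposition 4). Let $\widetilde P$ be an operator lifted from the base, $R$ an operator along the fibres, and $C$ a microlocal cutoff. All three are bounded. The path
$$D_t=\widetilde P\,(1-t+tC)+R\,(1-tC)$$
joins an operator whose index is evident to a pseudodifferential operator with the required symbol. It consists of Fredholm operators because $D_t^2\ge D_1^2$ modulo compact operators.

2. The operator inequalities used in [BB] to construct the index are replaced by a division of symbols (Lemma 1). The index is then a composite of natural maps, so excision is immediate.

Several ideas are borrowed. The sphere bundle, the lift by local trivialisations and the splitting along the fibrewise kernel come from Atiyah and Singer [AS]. The shape of $D_1$ is that of Kasparov's product formula, with pseudodifferential cutoffs in the spirit of [CS, HS]. A deformation from product-type to ordinary operators also appears in [MR, §10]. Lemma 3 is a leafwise, norm-closed form of [Hö, Theorem 18.1.35]. The mapping cone in Section 3 adapts the description of the elliptic index in [DS, §3.1.4].

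## 2. Notation and quoted results

Let $S\subset F$ be the unit sphere bundle and put $S_G=S\cap F_G$. Functions on $S$ are identified with functions on $F\setminus0$ that are homogeneous of degree $0$.

For a hermitian $G$-bundle $E$ on $Z$, let $\mathcal E(E)$ be the Hilbert $B_Z$-module obtained by completing $C_c(\mathcal G,r^*E)$. The action
$$g\cdot\gamma=\theta^g(r(\gamma))\,\gamma$$
commutes with right translations. It gives a unitary representation $U$ of $G$ on $\mathcal E(E)$, and we denote its integrated form on $C^*G$ by $\pi$.

Let $q:Z\to M$ be an equivariant fibre bundle with connected fibres over a $G$-foliation. We give $Z$ the pulled-back foliation. Its holonomy groupoid is $Z\times_M\mathcal G\times_MZ$, so it is again a $G$-foliation. The completion of $C_c(Z\times_M\mathcal G)$ is a Morita equivalence, with class $\epsilon_q\in KK(B_Z,B_M)$.

Besides the basic properties of equivariant $K$-theory and $KK$-theory [Se, K1], we quote two classical facts. Both are also used in [BB], and neither involves transversal ellipticity.

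**(I) The leafwise calculus** [Co, CS]. Compactly supported classical leafwise pseudodifferential operators of order $0$ are adjointable on $\mathcal E(E)$. Their norm closure $\Psi(Z;E)$ fits into an exact sequence
$$0\to\mathcal K(\mathcal E(E))\to\Psi(Z;E)\xrightarrow{\ \operatorname{symb}\ }C_0(S,\operatorname{End}E)\to0 .$$

We often omit $E$ from the notation. Conjugating a pseudodifferential operator by $U_g$ gives a smooth family of such operators, so $G$ acts norm-continuously on $\Psi(Z;E)$. By averaging, invariant symbols have invariant lifts.

**(II) Two elliptic indices.**

- Let $\lambda\in K_{O(n)}(T^*\mathbb R^n)$ be the Bott class. Its extension by zero to $T^*S^n$ has index $1\in R(O(n))$ [AS, normalisation axiom (B2)].
- For $G$ connected, the Dolbeault operator of $G/T$ has index $1\in R(G)$ [Bo].

## 3. The index

**Lemma 1.** *If the symbol of $A\in\Psi(Z;E)$ vanishes on $S_G$, then $A\pi(\varphi)$ is compact for every $\varphi\in C^*G$.*

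*Proof.* The operators in $\Psi(Z;E)$ that satisfy the conclusion form a closed subspace $I$, which contains the compact operators.

Choose a basis $(v_k)$ of the Lie algebra of $G$. The generator $L_k$ of $t\mapsto U_{\exp tv_k}$ is a first-order leafwise differential operator. Up to a constant, its symbol is the scalar $\mu_k(\xi)$ obtained by evaluating $\xi$ on the vector field of $v_k$. As in [K2], for smooth $\varphi$ the operator $L_k\pi(\varphi)$ is bounded, because it is $\pi$ of a derivative of $\varphi$. Hence $A'L_k\in I$ for every compactly supported $A'$ of order $-1$.

The common zero set of the $\mu_k$ is $F_G$. So a smooth symbol $s$ with compact support in $S\setminus S_G$ can be written as
$$s=\sum_k\frac{s\,\mu_k}{\sum_l\mu_l^2}\cdot\mu_k .$$
It is therefore the symbol of an element of $I$. Such symbols are dense among those that vanish on $S_G$, and (I) finishes the proof. ∎

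By a *transversally elliptic symbol* we mean an invariant self-adjoint continuous section $s$ of $\operatorname{End}E$ over the radial compactification $F\cup S$ such that:

- $s^2=1$ on $S_G$;
- outside a compact subset of $Z$, the section $s$ is independent of the covector and $s^2=1$.

For $j=0$ the bundle is graded and $s$ is odd. For $j=1$ there is no grading. Such a symbol defines a class $[s]\in K^j_G(F_G)$.

Let $c$ be the restriction of $s$ to the zero section. A *quantisation* of $s$ is an invariant self-adjoint operator $P\in c+\Psi(Z;E)$ with symbol $s|_S$, odd if $j=0$.

**Proposition 2.** *There are homomorphisms $\operatorname{Ind}_Z:K_G^j(F_G)\to KK^j(C^*G,B_Z)$ with the following properties.*

*(a) $\operatorname{Ind}_Z[s]=[\mathcal E(E),\pi,P]$ for every $s$ and $P$ as above.*

*(b) (Excision.) Let $\tau:W\to Z$ be an open embedding of $G$-foliations. Let $\tau_*$ denote extension by zero and $[\tau]$ the class of $B_W\to B_Z$. Then $\operatorname{Ind}_Z(\tau_*a)=\operatorname{Ind}_W(a)\otimes[\tau]$.*

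*(c) Give the circle $S^1$ the trivial action and the foliation by points. Then $\operatorname{Ind}_{Z\times S^1}(a\times u)=\operatorname{Ind}_Z(a)\times u$ for $u\in K^*(S^1)$.*

Formula (a) is the definition of the index in [BB], so this is the same map.

*Proof.* Put $\Psi=\Psi(Z;\mathbb C)$, and let $J\subset\Psi$ be the ideal of operators whose symbol vanishes on $S_G$. By Lemma 1, the formula $\rho(f)=\int_Gf(g)U_g\,dg$ defines a homomorphism $\rho:J\rtimes G\to B_Z$.

Consider the mapping cone
$$\mathcal C=\{(A,h)\in\Psi\oplus C_0([0,\infty)\times S_G):\ h(0,\cdot)=\operatorname{symb}(A)|_{S_G}\}.$$
There are equivariant homomorphisms
$$e:J\to\mathcal C,\quad A\mapsto(A,0),\qquad\qquad \kappa:C_0(F_G)\to\mathcal C,\quad f\mapsto\big(f|_Z,\ (t,\xi)\mapsto f(t\xi)\big).$$
The quotient $\mathcal C/e(J)=C_0([0,\infty)\times S_G)$ is equivariantly contractible, so $e_*$ is an isomorphism in equivariant $K$-theory. Define $\operatorname{Ind}_Z$ as the composite
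$$K^j_G(F_G)\xrightarrow{e_*^{-1}\kappa_*}KK_G^j(\mathbb C,J)\xrightarrow{\text{descent}}KK^j(C^*G,J\rtimes G)\xrightarrow{\rho_*}KK^j(C^*G,B_Z).$$

(a) Write $E\otimes\mathcal C$ for $C_0(Z,E)\otimes_{C_0(Z)}\mathcal C$, and similarly for $J$. The class $\kappa_*[s]$ is given by the operator $(c,s(t\xi))$ on $E\otimes\mathcal C$. This is a compact perturbation of the operator $(P,s|_{S_G})$, whose square minus $1$ is $(P^2-1,0)$.

The latter operator therefore also defines a cycle on the module of paths $[0,1]\to E\otimes\mathcal C$ that end in $E\otimes J$. This homotopy shows that $\kappa_*[s]=e_*[E\otimes J,P]$. Descent followed by $\rho_*$ turns $E\otimes J$ into $(E\otimes J)\otimes_JB_Z=\mathcal E(E)$, with the representation $\pi$ and the operator $P$.

(b) Extension by zero maps the algebras $C_0(F_G)$, $\mathcal C$, $J$, $B$ of $W$ into those of $Z$. It commutes with $\kappa$ and $e$. It commutes with $\rho$ because $\theta$ is unique.

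(c) Passing from $Z$ to $Z\times S^1$ tensors all these algebras and maps with $C(S^1)$. ∎

### Reduction to even degree

Exterior product with a generator of $K^1(S^1)$ is injective on $KK$-groups, by Bott periodicity. It commutes with $\iota_!$ and $r^G_T$, and with the products by $\epsilon_\iota$ and $[i]$. By (c), the odd case of either theorem follows from the even case for $M\times S^1$ and $M'\times S^1$.

**From now on $j=0$.** If $Z$ is closed, then $F_G\cup S_G$ deformation retracts equivariantly onto $Z$. By the difference construction [Se, §3], every class in $K_G^0(F_G)$ is given by an odd invariant self-adjoint $\sigma\in C(S_G,\operatorname{End}E)$ with $\sigma^2=1$. We extend $\sigma$ to an odd invariant self-adjoint section over $S$ by Tietze's theorem and averaging, and write $[\sigma]$ for the class.

### Fredholm operators

Let $\mathcal H$ be a countably generated graded Hilbert $B$-module with a unitary representation of $G$. Call an invariant operator $A$ *negligible* if $A\pi(\varphi)$ is compact for all $\varphi\in C^*G$. The negligible operators form a closed ideal in the $C^*$-algebra of invariant operators. We write $\equiv$ for equality in the quotient.

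Call an odd invariant operator $D$ *Fredholm* if its image in the quotient is self-adjoint and invertible. Any odd self-adjoint lift of the sign of this image gives a Kasparov cycle, whose class we denote by $[D]\in KK(C^*G,B)$. This class depends only on the image of $D$. It is additive under direct sums and constant along norm-continuous Fredholm paths. It vanishes if $D$ itself is self-adjoint and invertible, since the cycle is then degenerate.

Suppose that $Z$ is closed and that $D\in\Psi(Z;E)$ is odd and invariant, with symbol self-adjoint and invertible on $S_G$. By Lemma 1, the quotient map on $\Psi(Z;E)^G$ factors through $C(S_G,\operatorname{End}E)^G$. So $D$ is Fredholm, and Proposition 2(a) gives
$$[D]=\operatorname{Ind}_Z[\operatorname{symb}D].\tag{1}$$

## 4. Operators on a product

On a product manifold, $A\otimes1$ is usually not pseudodifferential. It becomes so after a cutoff.

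**Lemma 3.** *Let $Z_1,Z_2$ be foliated manifolds, and write leafwise covectors on $Z_1\times Z_2$ as $(\xi_1,\xi_2)$. Let $A\in\Psi(Z_1)$. Let $C\in\Psi(Z_1\times Z_2)$ have a symbol that vanishes on $\{\xi_1=0\}$. Then $(A\otimes1)C\in\Psi(Z_1\times Z_2)$. Its symbol is*
$$\operatorname{symb}(A)(\xi_1)\cdot\operatorname{symb}(C)(\xi_1,\xi_2),$$
*read as $0$ where $\xi_1=0$. The same holds with the factors in the other order.*

*Proof.* We let operators act on leafwise half-densities. Take a foliation chart with plaques $\mathbb R^d$, over which the bundle is trivial. Call $f\operatorname{Op}(u)f'$ *elementary* if:

- $f,f'$ are smooth matrix functions with compact support in the chart;
- $\operatorname{Op}(u)$ is the Fourier multiplier by a smooth scalar function $u$ on $\mathbb R^d$ that is homogeneous of degree $0$ outside a compact set.

Elementary operators generate $\Psi$ as a closed algebra. Indeed, their symbols span a dense subspace of all symbols. Those with compactly supported $u$ span dense subspaces of the $C^*$-algebras of the charts. These algebras generate the compact operators, since every leafwise path is a concatenation of paths in plaques.

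The operators $A$ for which the first assertion holds for every admissible $C$ form a closed subalgebra. So we may assume that $A=f\operatorname{Op}(u)f'$ is elementary, in a chart $\Omega_1$. We may then multiply $C$ on the left by a cutoff function in $\Omega_1$ that equals $1$ on $\operatorname{supp}f'$.

The assertion is clear for compact $C$. By (I) and uniform approximation of symbols, we may therefore assume that $C=h\operatorname{Op}(w)h'$ is elementary in a chart $\Omega_1\times\Omega_2$, with $w=0$ on a conic neighbourhood of $\{\xi_1=0\}$.

Put $k=f'h$, and choose $\chi\in C_c^\infty(\Omega_2)$ with $\chi k=k$. Then
$$(A\otimes1)C=f\chi\operatorname{Op}(uw)\,kh'+f\chi\operatorname{Op}(u)\,[k,\operatorname{Op}(w)]\,h'.$$
The function $u(\xi_1)w(\xi_1,\xi_2)$ is smooth and homogeneous of degree $0$ outside a compact set. So the first term is elementary, and it has the stated symbol.

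The commutator $[k,\operatorname{Op}(w)]$ is compact on $L^2$ of each plaque. This is the classical commutator lemma: after Fourier transform its kernel is a constant times $\hat k(\xi-\xi')(w(\xi')-w(\xi))$, and $dw\to0$ at infinity (see [K3, Theorem 3.1]). The commutator also depends norm-continuously on the plaque. So the second term lies in the $C^*$-algebra of the chart and is compact.

The other order follows by taking adjoints. ∎

The lemma also applies on a fibre bundle, to an operator $\psi(A\otimes1)\psi$ formed in a local trivialisation. Here $A$ acts on either factor, and $\psi$ is a function on the base with compact support in the trivialising set. Indeed, by (I), $\psi C$ agrees modulo compact operators with an operator on the product. The condition on the symbol of $C$ is then needed only over $\operatorname{supp}\psi$.

## 5. Integration along the fibre

Let $M$ be a closed $G$-foliation and $H$ a compact Lie group. Let $Q\to M$ be a $G$-equivariant principal $H$-bundle and $X$ a connected $H$-manifold. Put
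$$q:Z=Q\times_HX\to M.$$
An invariant connection splits each leafwise covector on $Z$ as $(\xi,\eta)$, where $\xi\in F^M$ and $\eta$ is the restriction to the fibre. We use the metric $|\xi|^2+|\eta|^2$, and we call a covector *horizontal* if $\eta=0$. Since $q$ is equivariant,
$$(\xi,0)\in F^Z_G\iff\xi\in F^M_G.\tag{2}$$

Let $a=[\sigma]\in K_G^0(F^M_G)$, with $\sigma$ acting on $E$. Let $b\in K^0_H(T^*X)$ be represented by an odd invariant self-adjoint endomorphism $b(\eta)$ that is invertible outside a compact set. The usual product $a\cdot b\in K^0_G(F_G^Z)$ is the class of
$$|\xi|\,\sigma(\xi)\mathbin{\hat\otimes}1+1\mathbin{\hat\otimes}b(\eta).\tag{3}$$

The two terms anticommute, so (3) is singular only where both are. This singular set meets $F_G^Z$ in a compact set. Indeed, if $\eta$ stays in a compact set while $(\xi,\eta)\to\infty$ in $F^Z_G$, then $\xi/|\xi|$ approaches $S_G^M$ by (2). Since (3) is singular only where $b(\eta)$ is, the product commutes with extension by zero along open $H$-embeddings $X\subset X'$.

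**Proposition 4.** *If $X$ is closed and $b$ has index $1\in R(H)$, then*
$$\operatorname{Ind}_Z(a\cdot b)\otimes\epsilon_q=\operatorname{Ind}_M(a).$$

*Proof.* Let $P$ quantise $\sigma$. Represent $b$ by an odd, self-adjoint, $H$-invariant elliptic operator $R_X$ of order $0$ on a graded bundle $\Lambda$ over $X$. Let $\beta$ be its symbol and $V$ its kernel. Then $V$ is finite-dimensional, $[V^+]-[V^-]=1$, and $R_X^2\ge\delta>0$ on $V^\perp$.

Tensor the module of the bundle $q^*E\mathbin{\hat\otimes}(Q\times_H\Lambda)$ with the Morita bimodule of $q$. The result $\mathcal H$ is the completion of the compactly supported sections over $Z\times_M\mathcal G$. Integrating over the fibres of $q$ first, we can write it as
$$\mathcal H=\mathcal E\big(E\mathbin{\hat\otimes}(Q\times_HL^2(X,\Lambda))\big),$$
the $B_M$-module of a $G$-Hilbert bundle over $M$. The algebra $\Psi(Z)$ acts on $\mathcal H$, and compact operators act as compact operators. On $\mathcal H$, formula (1) computes $\operatorname{Ind}_Z(\,\cdot\,)\otimes\epsilon_q$.

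**Step 1. Two anticommuting operators.** Let $R=1\mathbin{\hat\otimes}R_X$ act fibrewise on $\mathcal H$. It is well defined and $G$-invariant because $R_X$ is $H$-invariant.

Choose finitely many local trivialisations of $Q$, and real smooth functions $\psi_k$ on $M$ supported in their domains, with $\sum\psi_k^2=1$. Let $(P\mathbin{\hat\otimes}1)_k$ denote $P\mathbin{\hat\otimes}1$ in the $k$-th trivialisation. Define, as a strong integral,
$$\widetilde P=\int_GU_g\Big(\sum_k\psi_k(P\mathbin{\hat\otimes}1)_k\psi_k\Big)U_g^*\,dg .$$
This operator is odd, self-adjoint and invariant. In every trivialisation $R$ equals $1\mathbin{\hat\otimes}R_X$, so
$$\widetilde PR+R\widetilde P=0.$$

**Step 2. The class of $D_0=\widetilde P+R$.** Put $\mathbf V=Q\times_HV$. Both $\widetilde P$ and $R$ preserve the summand $\mathcal E(E\mathbin{\hat\otimes}\mathbf V)$ of $\mathcal H$ and its orthogonal complement.

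On the complement, $D_0^2=\widetilde P^2+R^2\ge\delta$, so $D_0$ is invertible there. On the summand, $R=0$, and $\widetilde P$ is an element of $\Psi(M;E\mathbin{\hat\otimes}\mathbf V)$ with symbol $\sigma\mathbin{\hat\otimes}1$. So $D_0$ is Fredholm, and by (1),
$$[D_0]=\operatorname{Ind}_M\big(a\cdot([\mathbf V^+]-[\mathbf V^-])\big)=\operatorname{Ind}_M(a).$$

**Step 3. A pseudodifferential operator $D_1$.** Let $\xi_k$ be the $M$-component of a covector in the $k$-th trivialisation. On horizontal covectors $\xi_k=\xi$. So the unit covectors over $\operatorname{supp}\psi_k$ with $\xi_k=0$ form a compact set on which $\eta\ne0$. For a large constant $L$, the invariant function
$$m=\max(0,\,1-L|\eta|)\quad\text{on }S^Z$$
vanishes on all these sets. It equals $1$ exactly on the horizontal covectors. Choose an even, invariant, self-adjoint $C\in\Psi(Z)$ with scalar symbol $m$.

Apply Lemma 3 in each trivialisation and average over $G$. This shows that $\widetilde PC$ and $C\widetilde P$ lie in $\Psi(Z)$ and have the same symbol. Since $1-m$ vanishes on $\{\eta=0\}$, the same lemma shows that $R(1-C)$ and $(1-C)R$ lie in $\Psi(Z)$ and have the same symbol. Hence $C$ commutes with $\widetilde P$ and $R$ modulo compact operators, and
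$$D_1=\widetilde PC+R(1-C)\in\Psi(Z).$$

Consider the invariant, odd, self-adjoint symbols on $S^Z$ of the form
$$\alpha\mathbin{\hat\otimes}1+\ell\,\big(1\mathbin{\hat\otimes}\beta(\eta)\big),\tag{4}$$
where $\alpha$ is an endomorphism of $E$ equal to $\sigma$ on the horizontal covectors, and $\ell\ge0$ is a function that vanishes exactly there. These symbols form a convex set. Each is invertible on $S^Z_G$: the two terms anticommute, the second is invertible if $\eta\neq0$, and the first is invertible if $\eta=0$, by (2). So they all define the same class.

One of them is (3), with $\alpha=|\xi|\sigma$ and $\ell=|\eta|$. Another is the symbol of $D_1$, with $\alpha$ the $G$-average of $m\sum_k\psi_k^2\,\sigma(\xi_k)$ and $\ell=1-m$. By (1), $D_1$ is Fredholm and
$$[D_1]=\operatorname{Ind}_Z(a\cdot b)\otimes\epsilon_q .$$

**Step 4. The homotopy.** For $0\le t\le1$ put
$$D_t=(1-t)D_0+tD_1=\widetilde P(1-t+tC)+R(1-tC).$$
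Work modulo negligible operators. There $0\le C\le1$, and $C$ commutes with the anticommuting operators $\widetilde P$ and $R$. So $D_t$ is self-adjoint and
$$D_t^2\equiv\widetilde P^2(1-t+tC)^2+R^2(1-tC)^2\ \ge\ \widetilde P^2C^2+R^2(1-C)^2\equiv D_1^2 .$$
Since $D_1$ is Fredholm, so is every $D_t$. Therefore $[D_0]=[D_1]$. ∎

## 6. Proof of Theorem A

We first recall the definitions from [BB, §5.1]. Let $p:N\to M$ be the orthogonal complement of $F^M$ in $F^{M'}|_M$, and let $n$ be its rank. By transversality, $TM'|_M=TM\oplus N$.

The leafwise exponential map, preceded by a radial shrinking, is therefore an equivariant open embedding $\tau:N\to M'$. It sends the part of $N$ over any leaf of $M$ into a leaf of the same dimension. So it is an open embedding of $G$-foliations.

Write $N=Q\times_{O(n)}\mathbb R^n$, where $Q$ is the orthonormal frame bundle. The Gysin map is the Thom map followed by extension by zero. The class $\epsilon_\iota$ is the Morita equivalence between $M$ and its tubular neighbourhood, followed by extension by zero. That is,
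$$\iota_!a=\tau_*(a\cdot\lambda),\qquad\epsilon_\iota=\epsilon_p^{-1}\otimes[\tau].$$

If $n=0$, the theorem is Proposition 2(b). So let $n\ge1$, and consider the sphere bundle
$$q:\Sigma=Q\times_{O(n)}S^n\to M$$
with the open inclusion $k:N\to\Sigma$. Restricting the bimodule $C_c(\Sigma\times_M\mathcal G)$ to $N$ gives $C_c(N\times_M\mathcal G)$, so $[k]\otimes\epsilon_q=\epsilon_p$.

Let $b$ be the extension of $\lambda$ by zero to $T^*S^n$. Then $k_*(a\cdot\lambda)=a\cdot b$, and $b$ has index $1$ by (II). Excision and Proposition 4 give
$$\operatorname{Ind}_N(a\cdot\lambda)\otimes\epsilon_p=\operatorname{Ind}_\Sigma(a\cdot b)\otimes\epsilon_q=\operatorname{Ind}_M(a).$$
By excision again,
$$\operatorname{Ind}_{M'}(\iota_!a)=\operatorname{Ind}_N(a\cdot\lambda)\otimes[\tau]=\operatorname{Ind}_M(a)\otimes\epsilon_p^{-1}\otimes[\tau]=\operatorname{Ind}_M(a)\otimes\epsilon_\iota .$$
This proves Theorem A. ∎

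## 7. Proof of Theorem B

We first recall the definitions from [BB, §4]. Let $Y=G/T\times M$ with the diagonal action, and let $q:Y\to M$ be the projection. The map $[g,x]\mapsto(gT,gx)$ identifies $G\times_TM$ with $Y$. Restricting covectors to the fibres of $Y\to G/T$ identifies $F^Y_G$ with $G\times_TF^M_T$. This gives the induction isomorphism $i_*:K_T(F_T^M)\to K_G(F^Y_G)$. By definition,
$$r^G_Ta=i_*^{-1}\big(a\cdot[\bar\partial]\big).$$
The class $[i]\in KK(C^*G,C^*T)$ is given by the induction bimodule $\mathcal I$, a completion of $C(G)$, with the zero operator.

Apply Proposition 4 with $H=G$, $X=G/T$ and $Q=M\times G$, where $G$ acts diagonally on the left and $H$ acts on the right. By (II),
$$\operatorname{Ind}^G_Y(a\cdot[\bar\partial])\otimes\epsilon_q=\operatorname{Ind}^G_M(a).$$
It remains to prove that, for every $a'\in K^0_T(F^M_T)$,
$$\operatorname{Ind}^G_Y(i_*a')\otimes\epsilon_q=[i]\otimes_{C^*T}\operatorname{Ind}^T_M(a').\tag{5}$$

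Write $a'=[\sigma]$ on a graded $T$-bundle $E$, and let $P$ be a $T$-invariant quantisation. Let $\mathcal H$ be the module of $G\times_TE$ tensored with the Morita bimodule of $q$. It consists of sections over $G/T\times\mathcal G$. The diffeomorphism
$$G\times_T\mathcal G\to G/T\times\mathcal G,\qquad[g,\gamma]\mapsto(gT,\,g\cdot\gamma)$$
respects the measures, the left $G$-action and the right $\mathcal G$-action. It therefore identifies $\mathcal H$ with the induced module
$$\big(L^2(G)\otimes\mathcal E(E)\big)^T=\mathcal I\otimes_{C^*T}\mathcal E(E).$$
Put $\widetilde P=1\otimes P$ on this module. It is $G$-invariant. It is also equal to $1\otimes P$ in each trivialisation of $Y\to G/T$ given by a local section of $G\to G/T$.

Since $G$ acts transitively on $G/T$, no covector pulled back from $G/T$ lies in $S^Y_G$. Choose an invariant real function $m$ on $S^Y$ that is $0$ on these covectors and $1$ on $S^Y_G$. Choose an even invariant $C\in\Psi(Y)$ with scalar symbol $m$.

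By Lemma 1, $\widetilde P\equiv\widetilde PC$. By Lemma 3 and a partition of unity on $G/T$, we have $\widetilde PC\in\Psi(Y)$. Its symbol on $S_G^Y$ is the one induced by $\sigma$, which has square $1$ and represents $i_*a'$. Hence $\widetilde P^2\equiv1$, and by (1) the cycle $(\mathcal H,\pi,\widetilde P)$ represents the left side of (5).

This cycle also represents the Kasparov product on the right side of (5). Indeed, $1\otimes P$ is a $P$-connection, and the positivity condition is trivial because $[i]$ has operator zero. This proves (5), and with it Theorem B. ∎
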